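\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\prob}{\mathbb P}
\DeclareMathOperator{\mean}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\newcommand{\SAT}{\mathsf{SAT}}
\newcommand{\mc}{m_{\mathrm c}}
\newcommand{\fc}{f_{\mathrm c}}
\newcommand{\ac}{\alpha_{\mathrm c}}

\title{Degrees of Freedom in Random $k$-SAT\\ up to the Satisfiability Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the random $k$-SAT problem with $n$ variables and $m$ clauses after $f$ of the variables have been given prescribed values. Basse-O'Connor, Overgaard and Skj{\o}tt found the limiting probability that a solution remains, for $k=2$ at clause densities below $1$ and for $k=3$ at densities below $3.145$. We prove that for every $k\geq3$ and every density below the satisfiability threshold, this probability is $\exp(-m(f/2n)^k)+o(1)$. This solves their open problem on the threshold function of random $3$-SAT. We also find the degrees of freedom for every sequence $m\to\infty$ along which the formula is satisfiable with high probability. For $k\geq3$ there are $\min\{n/m^{1/k},\mc-m\}$ of them, where $\mc$ is the median number of clauses at which satisfiability is lost, and for $k=2$ there are $\sqrt{n(n-m)/m}$. Inside the critical window, a satisfiable formula with $k\geq3$ has $\sqrt n$ degrees of freedom.
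\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
A random $k$-CNF formula $\varphi$ with $n$ variables and $m=m(n)$ clauses is the conjunction of $m$ independent clauses, each uniform among the $2^k\binom nk$ disjunctions of $k$ literals on distinct variables. We write $\varphi\in\SAT$ if some $x\in\{-1,1\}^n$ satisfies every clause. For each $k\geq2$ there is a constant $\ac(k)$ such that, when $m/n\to\alpha$,
\begin{equation}\label{eq:threshold}
\lim_{n\to\infty}\prob(\varphi\in\SAT)=
\begin{cases}1,&\text{if }\alpha<\ac(k),\\0,&\text{if }\alpha>\ac(k).\end{cases}
\end{equation}
This was proved for $k=2$, with $\ac(2)=1$, in~\cite{CR92,Goerdt96}, and for large $k$ in~\cite{DSS22}. Friedgut~\cite{Friedgut99} proved it for all $k$ with a threshold that may depend on~$n$. The full statement was recently established by Carenini~\cite{Carenini26}, and another proof was given by OpenAI~\cite{OAIthreshold}; see the exposition~\cite{Gamarnik26}. For $k\geq3$ the transition takes place over order $\sqrt n$ clauses. The lower bound on this width is due to Wilson~\cite{Wilson02}, and the upper bound is proved in~\cite{OAIvariance,OAIthree}.

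Basse-O'Connor, Overgaard and Skj{\o}tt~\cite{BOS25} asked how many variables of $\varphi$ can be fixed in advance before all solutions are lost, and called this number the degrees of freedom. They showed that it is $n/m^{1/2}$ for $k=2$ and $\alpha<1$, and $n/m^{1/3}$ for $k=3$ and $\alpha<3.145$, and they computed the limiting probabilities at these scales. The constant $3.145$ comes from the analysis of an algorithm in~\cite{Achlioptas00}, whereas $3.52\leq\ac(3)\leq4.4898$ by~\cite{HS03,KKL06,DKMP09}. The interval $[3.145,4.4898]$ was left as an open problem in~\cite{BOS25}, and $k\geq4$ was not treated.

The later work that we know of concerns critical $2$-SAT. Basse-O'Connor and Skj{\o}tt~\cite{BS25} showed that it has $n^{1/3}$ degrees of freedom in a weak sense. Ravelomanana~\cite{Rav26} fixes order $n^{1/3}$ variables in his derivation of the limit law of the backbone in the critical window.

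\subsection{Main result}
We identify the literals $x_v$ and $-x_v$ with the elements $v$ and $-v$ of $\pm[n]=\{\pm1,\dots,\pm n\}$. A set $\mathcal L\subseteq\pm[n]$ is \emph{consistent} if it contains no pair $v,-v$. In that case $\varphi_{\mathcal L}$ is the restriction of $\varphi$ to the assignments making all of $\mathcal L$ true. Throughout the introduction, $\mathcal L$ is a non-random consistent set with $f=f(n)$ elements.

\begin{definition}[\cite{BOS25}]
The formula $\varphi$ has $f_*=f_*(n)$ \emph{degrees of freedom} if $\prob(\varphi_{\mathcal L}\in\SAT)$ tends to $1$ whenever $f/f_*\to0$, and to $0$ whenever $f/f_*\to\infty$.
\end{definition}

The definition can only be met if $\varphi$ is satisfiable with high probability (w.h.p.). We measure the distance to the threshold by
\[
s\coloneqq\mc-m,\qquad\text{where}\quad \mc=\mc(n)\coloneqq\min\bigl\{m\colon\prob(\varphi\in\SAT)\leq\tfrac12\bigr\}.
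\]
By~\eqref{eq:threshold} we have $\mc/n\to\ac(k)$.

\begin{theorem}\label{thm:main}
Let $k\geq3$ and $m\to\infty$. Suppose that $m/n\to\alpha$ with $0\leq\alpha<\ac(k)$, or more generally that $s/n^{1-1/k}\to\infty$. If $fm^{1/k}/n\to\gamma\in[0,\infty]$, then
\[
\lim_{n\to\infty}\prob(\varphi_{\mathcal L}\in\SAT)=e^{-(\gamma/2)^k}.
\]
In particular, $\varphi$ has $n/m^{1/k}$ degrees of freedom.
\end{theorem}

The next theorem describes what happens closer to the threshold. It also shows that the condition $s/n^{1-1/k}\to\infty$ cannot be weakened if the conclusion is to hold for all~$\gamma$.

\begin{theorem}\label{thm:near}
For every $k\geq3$ there is a constant $\kappa=\kappa(k)$ for which the following holds.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $s/\sqrt n\to\infty$ and $s=O(n^{1-1/k})$. Then there is a sequence $\fc$, with $s/\kappa\leq\fc\leq2s$ for large $n$, such that
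\[
\prob(\varphi_{\mathcal L}\in\SAT)=
\begin{cases}
e^{-m(f/2n)^k}+o(1),&\text{if }(f-\fc)/\sqrt n\to-\infty,\\
o(1),&\text{if }(f-\fc)/\sqrt n\to\infty.
\end{cases}
\]
\item Suppose that $|s|=O(\sqrt n)$. Then $\prob(\varphi\in\SAT)$ is bounded away from $0$ and $1$ for large $n$, and
\[
\lim_{n\to\infty}\prob(\varphi_{\mathcal L}\in\SAT\mid\varphi\in\SAT)=
\begin{cases}1,&\text{if }f/\sqrt n\to0,\\0,&\text{if }f/\sqrt n\to\infty.\end{cases}
\]
\end{enumerate}
\end{theorem}

Thus the threshold in $f$ is coarse when $s\gg n^{1-1/k}$ and sharp when $\sqrt n\ll s\ll n^{1-1/k}$. When $s$ has order $n^{1-1/k}$, the probability follows the curve of Theorem~\ref{thm:main} up to $\fc$ and then drops to zero.

A random $2$-CNF formula is satisfiable w.h.p.\ exactly when $(n-m)/n^{2/3}\to\infty$, by~\cite{BBCKW01}. We extend the formula of~\cite{BOS25} to this whole range.

\begin{theorem}\label{thm:two}
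Let $k=2$, $m\to\infty$ and $(n-m)/n^{2/3}\to\infty$. Then
\[
\prob(\varphi_{\mathcal L}\in\SAT)=\exp\biggl(-\frac{f^2m}{4n(n-m)}\biggr)+o(1).
\]
\end{theorem}

Together the three theorems give the degrees of freedom with no condition on the density.

\begin{corollary}\label{cor:all}
Let $k\geq2$ and $m\to\infty$, and suppose that $\varphi$ is satisfiable w.h.p. Then $\varphi$ has $f_*$ degrees of freedom, where
\[
f_*=\sqrt{n(n-m)/m}\quad\text{if }k=2,\qquad
f_*=\min\bigl\{n/m^{1/k},\,\mc-m\bigr\}\quad\text{if }k\geq3.
\]
\end{corollary}

\begin{remark}
The proofs do not use~\eqref{eq:threshold} for $k\geq3$, except to pass from a condition on $\alpha$ to a condition on $s$. Two finer questions remain open. We do not show that $\fc/s$ converges in Theorem~\ref{thm:near}(i), and we do not find the limiting probability in the windows $f=\fc+O(\sqrt n)$ of part~(i) and $f=\Theta(\sqrt n)$ of part~(ii).
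\end{remark}

\subsection{The search tree}
Suppose that we follow a prescribed branch of the search tree, say $x_1=1$, $x_2=1$, and so on. The subtree below us could run out of solutions long before a clause is visibly violated. Theorem~\ref{thm:main} follows from the stronger fact that, w.h.p., these two things happen at the same step.

\begin{theorem}\label{thm:tree}
Let $k\geq3$, $m\to\infty$ and $s/n^{1-1/k}\to\infty$. Then w.h.p.\ the following holds for all $0\leq f\leq n$ simultaneously: $\varphi$ has a solution with $x_1=\dots=x_f=1$ if and only if no clause of $\varphi$ consists only of literals among $-x_1,\dots,-x_f$.
\end{theorem}

\subsection{Mixed SAT problems}
Theorem~2 of~\cite{BOS25} shows that ternary clauses at density below $3.145$ do not affect the limiting satisfiability of a random $1$-CNF formula. The same holds for all $k\geq3$ under the weakest possible assumption.

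\begin{theorem}\label{thm:mixed}
Let $k\geq3$ and suppose that $\varphi$ is satisfiable w.h.p. Let $\lambda$ be an independent random $1$-CNF formula on the same variables with $f$ clauses, where $f/\sqrt n\to\beta\in[0,\infty]$. Then $\prob(\varphi\land\lambda\in\SAT)\to e^{-(\beta/2)^2}$.
\end{theorem}

\subsection{The threshold functions}
For $\alpha,\beta\in(0,\infty)$, let $\pi_k(\alpha,\beta)$ be the limit of $\prob(\varphi_{\mathcal L}\in\SAT)$ when $m/n\to\alpha$ and $f/n^{1-1/k}\to\beta$. Corollary~3 of~\cite{BOS25} shows that $\pi_3(\cdot,\beta)$ either has a discontinuity or fails to be analytic inside its support, without deciding which. Theorem~\ref{thm:main} and~\eqref{eq:threshold} decide this.

\begin{corollary}
For every $k\geq3$ and $\beta>0$,
\[
\pi_k(\alpha,\beta)=\begin{cases}e^{-\alpha(\beta/2)^k},&\text{if }0<\alpha<\ac(k),\\0,&\text{if }\alpha>\ac(k).\end{cases}
\]
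Hence $\pi_k(\cdot,\beta)$ is analytic except at $\ac(k)$, where it jumps.
\end{corollary}

\subsection{Structure}
Section~\ref{sec:sketch} explains the main idea and its relation to earlier arguments. Section~\ref{sec:prelim} sets up notation and states the results that we quote. All proofs are in Section~\ref{sec:proof}, and the central estimate is Lemma~\ref{lem:cost}.

\section{Sketch of proof}\label{sec:sketch}
Let $k\geq3$. The quantity $e^{-(\gamma/2)^k}$ is the limiting probability that the fixed variables violate no clause by themselves. The task is to show that the other clauses can be satisfied, knowing only that $m$ is below $\mc$.

Let clauses arrive at rate one. Fix $f$ variables, ignore the clauses that they violate by themselves, and let $T_f$ be the time at which the other clauses become unsatisfiable. The \emph{cost} of a literal is the amount by which $T_f$ drops if that literal is required to be true. We show that the expected cost is bounded by a constant, uniformly for $f=O(n^{1-1/k})$. Fixing $f$ variables then moves the threshold by only $O(f)$ clauses.

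Let $q_f(y)$ be the number of literals of cost above $y$, divided by $n$. Fixing one more variable shortens a Poisson number of clauses to length $k-1$, and a clause is costly only if all of its literals are. Leaving out the terms due to clauses that contain variables fixed earlier, this gives
\begin{equation}\label{eq:sketch}
\mean\int q_f(y)\,dy\lesssim\mean\int q_{f+1}(y)^{k-1}\,dy.
\end{equation}
Since $k-1\geq2$, we have $q^{k-1}\leq\eta q+1_{\{q>\eta\}}$ for $q,\eta\in[0,1]$. The indicator contributes a bounded amount: once $\eta n$ variables are frozen, each new clause destroys all solutions with probability bounded away from zero. For small $\eta$, the expected cost at step $f$ is therefore at most a constant plus half of the expected cost at step $f+1$. Solving this recursion backwards gives the constant bound.

The same recursion works for second moments and shows that $T_f$ is concentrated on the scale $\sqrt n$. Conversely, fixing a variable is at least as harmful as adding a clause, up to a small error. These facts give Theorem~\ref{thm:near}. Rare conflicts between unit clauses can have a cost of order $n$, so we truncate all times to an interval before taking moments.

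Several ingredients come from the recent work on the satisfiability conjecture~\cite{Carenini26,OAIthreshold,OAIvariance,OAIthree}. These are the removal of a variable so that its clauses become $(k-1)$-clauses, the use of frozen variables to bound the remaining lifetime, and the passage from one-clause effects to a variance bound. In our terms, the argument in~\cite[Section~3.2]{Gamarnik26} bounds the expected cost by $O(n^{1/k})$ when $f=0$, and~\cite{OAIvariance,OAIthree} imply the case $f=0$ of Lemma~\ref{lem:conc} below. What we add is the recursion~\eqref{eq:sketch} in the number of fixed variables, which gives a constant bound throughout the range of $f$ that we need.

For $k=2$ the recursion does not contract. There we compare the set of literals implied by $\mathcal L$ with a reachable set in a random digraph, adapting a counting method of~\cite{BBCKW01}.

\section{Preliminaries}\label{sec:prelim}
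We assume $k\geq3$ except when discussing Theorem~\ref{thm:two}. Limits are taken as $n\to\infty$. All statements about sequences are also valid along subsequences, and we pass to subsequences freely.

\subsection{Clauses and fixed variables}
A clause is regarded as a consistent $k$-subset of $\pm[n]$. Let $\mathcal C$ be the set of clauses and put $M\coloneqq|\mathcal C|=2^k\binom nk$. The law of $\varphi$ is invariant under permuting variables and reversing their signs, so we take $\mathcal L=[f]$ and write
\[
P(f,m)\coloneqq\prob(\varphi_{[f]}\in\SAT).
\]
This is non-increasing in both arguments. For large $n$ we have $n/2\leq\mc\leq2^kn$. The upper bound follows from $P(0,m)\leq2^n(1-2^{-k})^m$. The lower bound follows from $\ac(2)=1$ by keeping two random literals of each clause.

At \emph{level} $f$, a literal $l$ is \emph{free} if $|l|>f$. A clause is \emph{dead} if it is contained in $-[f]$, and \emph{live} otherwise. A random clause is dead with probability $p_f\coloneqq\binom fk/M\leq(f/2n)^k$, so
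\[
P(f,m)\leq Q(f,m)\coloneqq(1-p_f)^m.
\]
If $m\to\infty$ and $m=O(n)$, then for every sequence $f$,
\begin{equation}\label{eq:Q}
Q(f,m)=e^{-m(f/2n)^k}+o(1).
\end{equation}
Indeed, we may assume that $fm^{1/k}/n\to\gamma\in[0,\infty]$. If $\gamma=0$, both sides tend to $1$. Otherwise $f\to\infty$, so $p_f\sim(f/2n)^k$ and $mp_f\to(\gamma/2)^k$.

\subsection{The clause process}
Consider a Poisson process on $\mathcal C\times(0,\infty)$ in which each clause arrives at rate $1/M$. Let $\tau_m$ be the time of the $m$th arrival; it has mean and variance $m$. We take $\varphi$ to consist of the first $m$ clauses to arrive.

Let $f<n$. For an assignment $x$ with $x_1=\dots=x_f=1$, let $h_f(x)$ be the first arrival time of a clause that is live at level $f$ and violated by $x$. With maxima over such $x$, put
\[
T_f\coloneqq\max_xh_f(x),\qquad T_f(l)\coloneqq\max_{x\text{ satisfies }l}h_f(x)\quad(l\text{ free}).
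\]
Then $T_f=\max\{T_f(l),T_f(-l)\}$ for every free $l$, and
\begin{equation}\label{eq:iff}
\varphi_{[f]}\in\SAT\iff\text{no clause of $\varphi$ is dead at level $f$, and $T_f>\tau_m$}.
\end{equation}
Each $h_f(x)$ is exponential with rate $2^{-k}-p_f$. Hence, for $f=O(n^{1-1/k})$,
\begin{equation}\label{eq:first}
\prob(T_f>2^kn)\leq2^ne^{-n+O(1)}\longrightarrow0.
\end{equation}
We write $\mu_f$ for a median of $T_f$.

\subsection{Quoted results}
We use the following facts.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} \emph{Poincar\'e inequality}~\cite[Theorem~18.7]{LP17}. If $\xi$ is a Poisson process with finite intensity measure $\nu$ and $H$ is bounded and measurable, then
\[
\Var H(\xi)\leq\int\mean\bigl[(H(\xi)-H(\xi+z))^2\bigr]\,\nu(dz),
\]
where $\xi+z$ is $\xi$ with an extra point at $z$.
\item\label{R2} \emph{Bounded differences}~\cite{McDiarmid89}. If $Y$ is a function of $N$ independent variables, and changing one of them changes $Y$ by at most $d$, then $\mean e^{t(Y-\mean Y)}\leq e^{t^2Nd^2/8}$ for all real $t$.
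\item\label{R3} A random $2$-CNF formula is satisfiable w.h.p.\ if and only if $(n-m)/n^{2/3}\to\infty$~\cite{BBCKW01}.
\item\label{R4} Theorem~\ref{thm:two} holds when $m/n\to\alpha<1$~\cite[Theorem~1]{BOS25}. A random $1$-CNF formula with $f$ clauses, where $f/\sqrt n\to\beta\in[0,\infty]$, is satisfiable with probability tending to $e^{-(\beta/2)^2}$~\cite[Lemma~8]{BOS25}.
\end{enumerate}

\section{The proof}\label{sec:proof}

\subsection{Lemmas}
Our first lemma compares fixing a variable with adding a clause.

\begin{lemma}\label{lem:exchange}
If $f,g\geq0$ and $f+g\leq n$, then $P(f+g,m)\leq P(f,m+g)+gp_{f+g}$.
\end{lemma}
\begin{proof}
Let $f<n$. If $\varphi_{[f]}$ is satisfiable, let $b$ be the number of free literals that are false in all its solutions. Otherwise put $b=0$. By symmetry,
\[
P(f,m)-P(f+1,m)=\frac{\mean b}{2(n-f)}\geq\frac{\mean b}{2n}.
\]
A new clause makes a satisfiable $\varphi_{[f]}$ unsatisfiable exactly when each of its literals lies in $-[f]$ or is one of these $b$ literals. There are $\binom{f+b}k\leq\binom fk+b\binom{n-1}{k-1}$ such clauses, so
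\[
P(f,m)-P(f,m+1)\leq p_f+\frac{k\mean b}{2^kn}\leq p_f+\frac{\mean b}{2n}.
\]
Hence $P(f+1,m)\leq P(f,m+1)+p_f$. Apply this $g$ times.
\end{proof}

The second lemma bounds the effect of deleting a whole Poisson process by the effect of adding one point to it.

\begin{lemma}\label{lem:poisson}
Let $\xi$ be a Poisson process whose intensity measure $\nu$ has total mass $\theta\in(0,\infty)$, and let $H$ be bounded and measurable. For $r\in\{1,2\}$,
\[
\mean|H(\emptyset)-H(\xi)|^r\leq e^\theta\int\mean|H(\xi)-H(\xi+z)|^r\,\nu(dz).
\]
\end{lemma}
\begin{proof}
Let $\xi$ consist of the points $z_1,\dots,z_N$, where $z_1,z_2,\dots$ are independent with law $\nu/\theta$ and $N$ is an independent Poisson variable of mean $\theta$. Let $H_j$ be the value of $H$ on the first $j$ points, and put $a_j=\mean|H_j-H_{j+1}|^r$. We have $|H_0-H_N|^r\leq N\sum_{j<N}|H_j-H_{j+1}|^r$, and
\[
\mean[N;N>j]=\theta\prob(N\geq j)\leq\theta\mean\binom Nj=\frac{\theta^{j+1}}{j!}=\theta e^\theta\prob(N=j).
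\]
Thus $\mean|H_0-H_N|^r\leq e^\theta\theta\sum_ja_j\prob(N=j)$, which is the claimed bound.
\end{proof}

The third lemma is needed only for the critical window. It rests on Wilson's idea~\cite{Wilson02} that clauses which cannot affect satisfiability force the transition to be spread out.

\begin{lemma}\label{lem:window}
If $|m-\mc|=O(\sqrt n)$, then $P(0,m)-P(0,m+1)=O(n^{-1/2})$, and $P(0,m)$ is bounded away from $0$ and $1$ for large $n$.
\end{lemma}
\begin{proof}
Let $n/4\leq m\leq2^{k+1}n$, and let $\varphi_m$ consist of the first $m$ clauses. Let $Y$ be the proportion of clauses in $\mathcal C$ that share no variable with $\varphi_m$. Let $Y'$ be the proportion of the clauses of $\varphi_{m+1}$ that are isolated, meaning that they share no variable with the other $m$ clauses. Then
\[
\mean Y=\mean Y'=y\coloneqq\biggl(\binom{n-k}k\Big/\binom nk\biggr)^m,
\]
which is bounded away from zero for large $n$.

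Let $E_j$ be the event $\{\varphi_j\in\SAT\}$ for all $j$, or its complement for all $j$, and put $u_j=\prob(E_j)$. An isolated clause does not affect satisfiability. By exchangeability, therefore,
\begin{equation}\label{eq:isolated}
\mean[Y;E_m]=\prob(E_m,\text{ clause $m+1$ is isolated in }\varphi_{m+1})=\mean[Y';E_{m+1}].
\end{equation}
Changing one clause changes $Y$ and $Y'$ by $O(1/n)$. For an event $E$ of probability $u>0$, Jensen's inequality and~\ref{R2} give $t\mean[Y-y\mid E]\leq O(t^2/n)+\log(1/u)$ for all real $t$. Optimizing in $t$ yields
\[
\bigl|\mean[Y-y;E]\bigr|=O(n^{-1/2})\,u\ell(u),\qquad\text{where }\ell(u)\coloneqq\sqrt{\log(e/u)},
\]
and the same holds for $Y'$. The function $u\ell(u)$ increases on $(0,1]$. So if $u$ is the larger and $u'$ the smaller of $u_m,u_{m+1}$, then~\eqref{eq:isolated} gives
\[
u-u'\leq cn^{-1/2}u\ell(u)
\]
for a constant $c=c(k)$. This proves the first claim.

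If $u\geq1/n$ and $n$ is large, it also gives $\log(u/u')\leq2cn^{-1/2}\ell(u)$, and hence $\ell(u')\leq\ell(u)+cn^{-1/2}$. Starting from a value $u\geq1/2$, induction shows that $\ell$ stays bounded for $O(\sqrt n)$ steps. Apply this to $P(0,m)$ as $m$ increases from $\mc-1$, and to $1-P(0,m)$ as $m$ decreases from $\mc$.
\end{proof}

\subsection{The cost of fixing a variable}
Fix a constant $\Gamma\geq1$ and put
\[
A\coloneqq2^{k+1},\qquad F\coloneqq\lceil\Gamma n^{1-1/k}\rceil,\qquad\rho\coloneqq2F/n.
\]
Then $\rho$ has order $n^{-1/k}$, and since $k\geq3$,
\begin{equation}\label{eq:rho}
\rho^{2k-3}=O(1/n),\qquad\rho^{2k-2}=o(1/n).
\end{equation}
Let $I\subseteq(-\infty,An]$ be a closed interval of length $w\in(0,An]$, and let $\langle t\rangle$ be the point of $I$ nearest to $t$. This map is non-decreasing and $1$-Lipschitz. In this subsection, implied constants depend only on $k$ and $\Gamma$.

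Put $X_f\coloneqq\langle T_f\rangle$, and define the \emph{cost} of a free literal by
\[
\delta_f(l)\coloneqq X_f-\langle T_f(l)\rangle\in[0,w].
\]
These quantities depend only on the arrivals up to time $An$. For a live clause $C$, put $\delta_f(C)=0$ if $C$ meets $[f]$, and otherwise let $\delta_f(C)$ be the smallest cost of a free literal in $C$. An extra arrival of $C$ does not change $T_f(l)$ for any free $l\in C$, and it has no effect at all if $C$ meets $[f]$. Therefore
\begin{equation}\label{eq:addone}
\text{an extra arrival of a live clause $C$ changes $X_f$ by at most $\delta_f(C)$.}
\end{equation}

A free literal $l$ is \emph{blocked} at level $f$ if a clause consisting of $-l$ and $k-1$ elements of $-[f]$ arrives by time $An$. For $f\leq2F$, the free literals are blocked independently, each with probability at most $An\binom f{k-1}/M=O(\rho^{k-1})$. Let $U_f$ be the number of blocked literals divided by $n$. Then
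\begin{equation}\label{eq:U}
U_f\leq2,\qquad\mean U_f=O(\rho^{k-1}),\qquad\mean U_f^2\leq(\mean U_f)^2+\frac{\mean U_f}n=O(\rho^{2k-2}).
\end{equation}

Let $\mathcal A_f$ be the set of clauses that contain $-(f+1)$ and are live at level $f+1$. Let $X_{f+1}^\circ$ be the value of $X_{f+1}$ after all arrivals from $\mathcal A_f$ are deleted, and put
\[
D_f\coloneqq X^\circ_{f+1}-X_{f+1}\in[0,w],\qquad e_r(f)\coloneqq\mean D_f^r\quad(r=1,2).
\]

\begin{lemma}\label{lem:compare}
We have $X_f-X_{f+1}\leq D_f$. Moreover, for every free literal $l$ and $r\in\{1,2\}$,
\[
\mean[\delta_f(l)^r;\ l\text{ is not blocked}]\leq e_r(f).
\]
\end{lemma}
\begin{proof}
Let $x_1=\dots=x_f=1$, and obtain $x'$ from $x$ by setting coordinate $f+1$ to $1$. Consider a clause outside $\mathcal A_f$ that is live at level $f+1$ and violated by $x'$. It contains neither $f+1$ nor $-(f+1)$, so it is violated by $x$. It is also live at level $f$. This shows that $X_f\leq X_{f+1}^\circ$, which is the first claim.

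The clauses that are live at level $f$ and dead at level $f+1$ are exactly those that block the literal $f+1$. If that literal is not blocked, we thus have $\langle T_f(f+1)\rangle=X_{f+1}$, and so $\delta_f(f+1)\leq D_f$. The second claim follows by symmetry among the free literals.
\end{proof}

For $y\geq0$, let $q_f(y)$ be the number of free literals with $\delta_f(l)>y$, divided by $n$. At least one of $l$ and $-l$ has cost zero, so $f/n+q_f(y)\leq1$. Define
\[
S_{j,r}(f)\coloneqq\mean\int_0^wry^{r-1}\,q_f(y)\bigl(f/n+q_f(y)\bigr)^{j-1}\,dy.
\]

\begin{lemma}\label{lem:split}
Let $0<\eta<1/2$, and let $n$ be large in terms of $k,\Gamma,\eta$. For $f\leq2F$, $j\in\{k-1,k\}$ and $r\in\{1,2\}$,
\[
S_{j,r}(f)\leq8\eta\,e_r(f)+2(4/\eta)^{2k}+O(w^r\rho^{k+j-2}).
\]
\end{lemma}
\begin{proof}
We may assume that $\rho\leq\eta$. Write $q=q_f(y)$, and let $q^*=q^*(y)$ be defined like $q$ but counting only literals that are not blocked. We claim that
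\begin{equation}\label{eq:three}
q(f/n+q)^{j-1}\leq4\eta q^*+2U_f(\rho+2U_f)^{j-1}+1_{\{q>\eta\}}.
\end{equation}
This is clear if $q>\eta$ or $q\leq2U_f$. In the remaining case $q^*\geq q-U_f\geq q/2$, and $(f/n+q)^{j-1}\leq2\eta$ because $j\geq2$.

Multiply~\eqref{eq:three} by $ry^{r-1}$, integrate, and take expectations. By Lemma~\ref{lem:compare}, the first term contributes
\[
\frac{4\eta}n\sum_{l\text{ free}}\mean[\delta_f(l)^r;\ l\text{ is not blocked}]\leq8\eta\,e_r(f).
\]
By~\eqref{eq:U}, the second contributes $O\bigl(w^r(\rho^{j-1}\mean U_f+\mean U_f^2)\bigr)=O(w^r\rho^{k+j-2})$.

For the third term, let $\sigma$ be the first time $t$ at which more than $\eta n$ free literals satisfy $T_f(l)\leq t$. This is a stopping time of the clause process, and $\sigma\leq T_f$. Since $\delta_f(l)\leq T_f-T_f(l)$, the inequality $q_f(y)>\eta$ implies $y<T_f-\sigma$. So the third term contributes at most $\mean(T_f-\sigma)^r$.

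Condition on the process up to time $\sigma$, and suppose that $\sigma<T_f$. The literals with $T_f(l)\leq\sigma$ then lie on distinct variables, and they are false in every $x$ with $h_f(x)>\sigma$. Any $k$ of them form a live clause that is violated by all such $x$. Hence $T_f-\sigma$ is at most the waiting time for the next clause of this kind. By the strong Markov property, that waiting time is exponential with rate at least
\[
\binom{\lceil\eta n\rceil}k\Big/M\geq(\eta/4)^k.
\]
It follows that $\mean(T_f-\sigma)^r\leq2(4/\eta)^{2k}$.
\end{proof}

We can now carry out the recursion described in Section~\ref{sec:sketch}.

\begin{lemma}\label{lem:cost}
There is a constant $K\geq1$, depending only on $k$, such that for large $n$, all $f\leq F$ and $r\in\{1,2\}$,
\[
e_r(f)\leq K+O(w^r/n).
\]
Consequently,
\begin{equation}\label{eq:shift}
\mean\max_{0\leq i\leq f}(X_0-X_i)\leq f\bigl(K+O(w/n)\bigr).
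\end{equation}
\end{lemma}
\begin{proof}
Let $f<2F$. The expected number of arrivals in $\mathcal A_f\times(0,An]$ is at most $An\cdot k/(2n)=Ak/2$. Condition on all other arrivals and apply Lemma~\ref{lem:poisson} with $H=X_{f+1}$. By~\eqref{eq:addone},
\[
e_r(f)\leq e^{Ak/2}\,\frac{An}M\sum_{C\in\mathcal A_f}\mean\delta_{f+1}(C)^r.
\]
Fix $y\geq0$ and put $b=nq_{f+1}(y)$. Suppose that $C\in\mathcal A_f$ has $\delta_{f+1}(C)>y$. Apart from $-(f+1)$, each literal of $C$ lies in $-[f]$ or is one of the $b$ literals of cost above $y$, and at least one is of the second kind. So there are at most $b(f+b)^{k-2}$ such clauses. Integrating against $ry^{r-1}\,dy$ and using $M\geq(2n/k)^k$, we get
\[
e_r(f)\leq K_0\,S_{k-1,r}(f+1),\qquad\text{where }K_0\coloneqq Ae^{Ak/2}(k/2)^k.
\]
Apply Lemma~\ref{lem:split} with $\eta=1/(16K_0)$, and put $K\coloneqq4K_0(4/\eta)^{2k}$. By~\eqref{eq:rho},
\[
e_r(f)\leq\tfrac12e_r(f+1)+\tfrac12K+O(w^r/n)\qquad(0\leq f<2F).
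\]
Since $e_r(2F)\leq w^r$, iteration gives $e_r(f)\leq K+O(w^r/n)+2^{-F}w^r$ for $f\leq F$. As $2^{-F}=O(1/n)$, this is the first claim. By Lemma~\ref{lem:compare}, the maximum in~\eqref{eq:shift} is at most $D_0+\dots+D_{f-1}$, which gives the second.
\end{proof}

\subsection{Concentration}
We keep the constant $\Gamma$ and the number $F$ from the previous subsection.

\begin{lemma}\label{lem:conc}
If $f\leq F$ and $w/\sqrt n\to\infty$, then $\prob(|T_f-\mu_f|\geq w)\to0$.
\end{lemma}
\begin{proof}
We may assume that $w\leq n$. By~\eqref{eq:first} we have $\mu_f\leq2^kn$ for large $n$, so we may take $I$ to be either $[\mu_f-w,\mu_f]$ or $[\mu_f,\mu_f+w]$. With $b=nq_f(y)$, at most $b(f+b)^{k-1}$ live clauses have $\delta_f(C)>y$. Dead clauses do not affect $X_f$. Hence~\ref{R1} and~\eqref{eq:addone} give
\[
\Var X_f\leq\frac{An}M\sum_{C\text{ live}}\mean\delta_f(C)^2\leq K_0n\,S_{k,2}(f).
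\]
For each fixed $\eta\in(0,1/2)$, Lemmas~\ref{lem:split} and~\ref{lem:cost} and~\eqref{eq:rho} now yield
\[
\Var X_f\leq K_0n\bigl(8\eta K+2(4/\eta)^{2k}\bigr)+O(\eta w^2)+o(w^2),
\]
where the implied constant does not depend on $\eta$. Divide by $w^2$, let $n\to\infty$, and then let $\eta\to0$. This shows that $\Var X_f=o(w^2)$.

On the other hand, comparing $X_f$ with an independent copy gives
\[
\Var X_f\geq w^2\prob(T_f\leq\min I)\prob(T_f\geq\max I).
\]
The factor belonging to the endpoint $\mu_f$ is at least $1/2$, so the other factor tends to zero.
\end{proof}

Let $f\leq F$ and $m=O(n)$. Since $\tau_m$ has mean $m$ and variance $O(n)$, Lemma~\ref{lem:conc} and~\eqref{eq:iff} give
\begin{align}
(\mu_f-m)/\sqrt n\to\infty\quad&\Longrightarrow\quad P(f,m)=Q(f,m)+o(1),\label{eq:below}\\
(\mu_f-m)/\sqrt n\to-\infty\quad&\Longrightarrow\quad P(f,m)=o(1).\label{eq:above}
\end{align}
As $P(0,\mc)\leq1/2<P(0,\mc-1)$ and $Q(0,m)=1$, the case $f=0$ shows that
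\begin{equation}\label{eq:median}
\mu_0=\mc+O(\sqrt n).
\end{equation}
Together with Lemma~\ref{lem:window} and monotonicity in $m$, this gives
\begin{equation}\label{eq:whp}
\varphi\text{ is satisfiable w.h.p.}\iff s/\sqrt n\to\infty.
\end{equation}

\subsection{Sublinear number of clauses}
When $m=o(n)$, the relevant values of $f$ exceed $n^{1-1/k}$, and we argue directly.

\begin{lemma}\label{lem:sparse}
Let $m\to\infty$, $m=o(n)$ and $f_0=O(n/m^{1/k})$. Then w.h.p.\ $T_f>\tau_m$ for all $f\leq f_0$.
\end{lemma}
\begin{proof}
Let $C_1,\dots,C_m$ be the clauses of $\varphi$, and consider the bipartite graph joining each $j\in[m]$ to the variables of $C_j$. Call a path $j_0,v_1,j_1,\dots,v_t,j_t$ with $t\geq1$ \emph{bad} if all variables of $C_{j_0}$ other than $v_1$, and all variables of $C_{j_t}$ other than $v_t$, lie in $[f_0]$.

A clause contains two given variables with probability at most $(k/n)^2$. It contains one given variable and has all its others in $[f_0]$ with probability at most $(k/n)(f_0/(n-1))^{k-1}$. The expected number of cycles and bad paths is therefore at most
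\[
\sum_{t\geq2}\Bigl(\frac{k^2m}n\Bigr)^t+m\Bigl(\frac{f_0}{n-1}\Bigr)^{2k-2}\sum_{t\geq1}\Bigl(\frac{k^2m}n\Bigr)^t=o(1).
\]

Suppose that there are none. Let $f\leq f_0$ and delete the variables in $[f]$ from the graph. A clause of degree zero is now either dead or satisfied by the fixed values. Each component with an edge is a tree with at most one clause of degree one. Root it at that clause if there is one, and otherwise at any clause. Every clause in the tree then has a child variable, and distinct clauses have distinct children. Use one child to satisfy each clause. All live clauses of $\varphi$ are then satisfied, so $T_f>\tau_m$.
\end{proof}

\subsection{Below the threshold}
\begin{proof}[Proof of Theorems~\ref{thm:tree} and~\ref{thm:main}]
We may assume that $m/n$ converges to some $\alpha\geq0$. Fix $B>0$ and put $f_0=\lceil Bn/m^{1/k}\rceil$. We claim that w.h.p.
\begin{equation}\label{eq:all}
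T_f>\tau_m\quad\text{for all }f\leq f_0.
\end{equation}
For $\alpha=0$ this is Lemma~\ref{lem:sparse}. For $\alpha>0$, choose $\Gamma$ so that $f_0\leq F$, and take $w=s/2$ and $I=[\mu_0-w,\mu_0]$. By assumption $F=o(w)$. Lemma~\ref{lem:conc} gives $X_0\geq\mu_0-w/3$ w.h.p. By~\eqref{eq:shift} and Markov's inequality, w.h.p.\ $X_0-X_f\leq w/3$ for all $f\leq F$. On these events no $X_f$ with $f\leq F$ equals the left endpoint of $I$, so by~\eqref{eq:median},
\[
\min_{f\leq F}T_f>\mu_0-w=m+s/2+O(\sqrt n).
\]
The right-hand side exceeds $\tau_m$ w.h.p., which proves~\eqref{eq:all}.

By~\eqref{eq:iff} and~\eqref{eq:all}, the equivalence in Theorem~\ref{thm:tree} holds w.h.p.\ for all $f\leq f_0$. It also holds for all $f\geq f_0$ if $\varphi$ has a dead clause at level $f_0$. So it fails for some $f$ with probability at most
\[
Q(f_0,m)+o(1)=e^{-(B/2)^k}+o(1).
\]
Letting $B\to\infty$ proves Theorem~\ref{thm:tree}. That theorem gives $P(f,m)=Q(f,m)+o(1)$ for every $f$, and Theorem~\ref{thm:main} follows from~\eqref{eq:Q}.
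\end{proof}

\subsection{Near the threshold}
Since $Fp_F=O(F/n)\to0$, Lemma~\ref{lem:exchange} gives
\begin{equation}\label{eq:exchange}
P(f+g,m)\leq P(f,m+g)+o(1)\qquad\text{whenever }f+g\leq F.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:near}(i)]
Choose $\Gamma$ so that $3s\leq F$. Then $Q(f,m)$ is bounded away from zero for $f\leq F$. Put $\kappa\coloneqq8K$ and
\[
\fc\coloneqq\min\bigl\{f\colon P(f,m)\leq\tfrac12Q(f,m)\bigr\}.
\]
By~\eqref{eq:exchange}, \eqref{eq:above} and~\eqref{eq:median}, we have $P(2s,m)\leq P(0,\mc+s)+o(1)\to0$. So for large $n$ the minimum exists and $\fc\leq2s$.

Next let $f\leq s/\kappa$, and take $w=s/2$ and $I=[\mu_0-w,\mu_0]$. Lemma~\ref{lem:conc} gives $\mean X_0=\mu_0-o(w)$. Since $w=o(n)$ and $Kf\leq w/4$, it follows from~\eqref{eq:shift} that
\[
w\prob(T_f\leq\mu_0-w)\leq\mean[\mu_0-X_f]\leq\bigl(\tfrac14+o(1)\bigr)w.
\]
Hence $\mu_f>\mu_0-w=m+s/2+O(\sqrt n)$ for large $n$, and~\eqref{eq:below} gives $P(f,m)=Q(f,m)+o(1)$. As this holds for every sequence $f\leq s/\kappa$, we have $\fc>s/\kappa$ for large $n$.

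Suppose now that $(f-\fc)/\sqrt n\to\infty$, and put $g=\min\{f-\fc,s\}$. The definition of $\fc$ and~\eqref{eq:below} force $\mu_{\fc}\leq m+O(\sqrt n)$. By~\eqref{eq:exchange} and~\eqref{eq:above},
\[
P(f,m)\leq P(\fc+g,m)\leq P(\fc,m+g)+o(1)\longrightarrow0.
\]

Suppose finally that $(f-\fc)/\sqrt n\to-\infty$, and put $g=\fc-1-f$. By~\eqref{eq:exchange},
\[
P(f,m+g)\geq P(\fc-1,m)-o(1)\geq\tfrac12Q(\fc-1,m)-o(1),
\]
which is bounded away from zero. So~\eqref{eq:above} forces $\mu_f\geq m+g-O(\sqrt n)$. Now~\eqref{eq:below} and~\eqref{eq:Q} give $P(f,m)=e^{-m(f/2n)^k}+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}(ii)]
Take $\Gamma=1$. The first claim is part of Lemma~\ref{lem:window}, and the conditional probability equals $P(f,m)/P(0,m)$. If $f/\sqrt n\to\infty$, put $g=\min\{f,F\}$. Then $P(f,m)\leq P(0,m+g)+o(1)\to0$ by~\eqref{eq:exchange}, \eqref{eq:above} and~\eqref{eq:median}.

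If $f=o(\sqrt n)$, choose integers $g=o(\sqrt n)$ with $g/(f+1)\to\infty$, and take $I=[0,An]$. Then $X_f\leq T_f$, and $X_0=T_0$ w.h.p.\ by~\eqref{eq:first}. So~\eqref{eq:shift} and Markov's inequality give $T_f\geq T_0-g$ w.h.p. Also w.h.p., $\tau_{m+2g}-\tau_m>g$ and $\varphi$ has no dead clause at level $f$. On these events $T_0>\tau_{m+2g}$ implies $\varphi_{[f]}\in\SAT$, by~\eqref{eq:iff}. Using Lemma~\ref{lem:window} again, we conclude that
\[
P(0,m)\geq P(f,m)\geq P(0,m+2g)-o(1)=P(0,m)-o(1).\qedhere
\]
\end{proof}

\subsection{Random 2-SAT}
\begin{proof}[Proof of Theorem~\ref{thm:two}]
By~\ref{R4} we may assume that $m/n\to1$. By monotonicity in $f$, it is enough to prove that $P(f,m)\to e^{-\gamma^2/4}$ when $f/\sqrt{n-m}\to\gamma\in(0,\infty)$.

Choose $w$ with $\sqrt n\ll w\ll n-m$. W.h.p.\ $m-w<\tau_m<m+w$. It therefore suffices to prove the same limit for the formula $\psi$ of all clauses that arrive by time $t$, for both $t=m-w$ and $t=m+w$. Write $t=(1-\epsilon)(n-1)$. Then
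\[
\epsilon\to0,\qquad\epsilon^3n\to\infty,\qquad f\sim\gamma\sqrt{\epsilon n}.
\]
Each clause belongs to $\psi$ independently with probability $p=1-e^{-(1-\epsilon)/(2n)}$, and $\psi$ is satisfiable w.h.p.\ by~\ref{R3}.

Draw an arc $u\to v$ between literals whenever $\{-u,v\}$ is a clause of $\psi$. Let $\mathcal R$ be the set of literals reachable from $[f]$, including $[f]$ itself. If $\mathcal R$ is not consistent, then $\psi_{[f]}$ is unsatisfiable. If $\mathcal R$ is consistent, then any solution of $\psi$ remains a solution after all literals of $\mathcal R$ are made true. So we must find the probability that $\mathcal R$ is consistent.

Let $\vec G(N,p)$ be the digraph on $N$ vertices in which each arc is present independently with probability $p$. Let $a_z$ be the probability that all vertices of $\vec G(z,p)$ are reachable from $f$ given ones. Fix a consistent set of $z$ literals containing $[f]$. The possible arcs inside it come from distinct clauses. The possible arcs leaving it come from $2z(n-z)+\binom z2$ other clauses. Hence, for $f\leq z\leq n$,
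\[
\prob(\mathcal R\text{ is consistent},\,|\mathcal R|=z)=2^{z-f}\binom{n-f}{z-f}a_z(1-p)^{2z(n-z)+\binom z2}.
\]
If $Z$ is the number of vertices reachable from $f$ given ones in $\vec G(2n,p)$, then similarly
\[
\prob(Z=z)=\binom{2n-f}{z-f}a_z(1-p)^{z(2n-z)}.
\]
Dividing, we find that $\prob(\mathcal R\text{ is consistent})=\mean W(Z)$, where $W(z)=0$ for $z>n$ and
\[
\log W(z)=\frac{(1-\epsilon)z(z+1)}{4n}+\sum_{i=f}^{z-1}\log\Bigl(1-\frac i{2n-i}\Bigr)\qquad(f\leq z\leq n).
\]
The $i$th logarithm is at most $-i/(2n)$. So $\log W(z)\leq1/2+f^2/(4n)$, and $W$ is uniformly bounded. If $z\sim f/\epsilon\sim\gamma\sqrt{n/\epsilon}$, then since $\epsilon\to0$ and $\epsilon^3n\to\infty$,
\[
\log W(z)=\frac{f^2-\epsilon z^2}{4n}+O\Bigl(\frac zn+\frac{z^3}{n^2}\Bigr)\longrightarrow-\frac{\gamma^2}4.
\]

It remains to show that $\epsilon Z/f\to1$ in probability. Put $R=\lceil2f/\epsilon\rceil$. Let $Z^+$ and $Z^-$ be the total sizes of Galton--Watson forests with $f$ roots and offspring laws $\mathrm{Binomial}(2n,p)$ and $\mathrm{Binomial}(2n-R,p)$. Exploring the reachable set one vertex at a time shows that $Z$ is stochastically between $\min\{Z^-,R\}$ and $Z^+$. Since $R/n=O((\epsilon n)^{-1/2})=o(\epsilon)$, both offspring laws have mean $1-(1+o(1))\epsilon$ and variance at most $1$. Hence
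\[
\mean Z^\pm\sim f/\epsilon,\qquad\Var Z^\pm=O(f/\epsilon^3)=o(f^2/\epsilon^2),
\]
where the last step uses $\epsilon f\to\infty$. Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Degrees of freedom and the mixed problem}
\begin{proof}[Proof of Corollary~\ref{cor:all}]
For $k=2$, combine~\ref{R3} with Theorem~\ref{thm:two}. For $k\geq3$ we have $s/\sqrt n\to\infty$ by~\eqref{eq:whp}, and we may assume that $s/n^{1-1/k}$ is bounded or tends to infinity. In the first case $f_*$ has order $s$, and Theorem~\ref{thm:near}(i) applies. In the second case $n/m^{1/k}=o(s)$. This is clear when $m\geq n/4$, and otherwise it follows from $s\geq n/4$ and $m\to\infty$. So $f_*=n/m^{1/k}$ for large $n$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
By~\ref{R4}, we have $\prob(\varphi\land\lambda\in\SAT)\leq\prob(\lambda\in\SAT)\to e^{-(\beta/2)^2}$, which settles the case $\beta=\infty$. Let $\beta<\infty$. A satisfiable $\lambda$ fixes at most $f$ variables, so conditioning on $\lambda$ gives
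\[
\prob(\varphi\land\lambda\in\SAT)\geq\prob(\lambda\in\SAT)\,P(f,m).
\]
It remains to show that $P(f,m)\to1$, and by monotonicity we may assume that $m\geq n/4$. By~\eqref{eq:whp}, the number $f_*$ in Corollary~\ref{cor:all} satisfies $f_*/\sqrt n\to\infty$. Thus $f/f_*\to0$, and the corollary gives $P(f,m)\to1$.
\end{proof}

\phantomsection
\end{document}
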